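\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\mcr}{\operatorname{mcr}}
\newcommand{\spl}{\operatorname{spl}}
\newcommand{\mspl}{\operatorname{mspl}}
\newcommand{\eg}{\operatorname{eg}}

\title{Crossing number in surfaces is additive over arbitrary cuts\\ up to a factor of $\log^2 g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be drawn with $x$ crossings in a surface of Euler genus $g$, and let $G_1$, $G_2$ be the augmented sides of an edge cut of size $d$. We prove that, after adding $d-1$ handles, the surface can be written as a connected sum $\Sigma_1\#\Sigma_2$ so that $G_1$ and $G_2$ can be drawn in $\Sigma_1$ and $\Sigma_2$ with $O(x\log^2(g+2d))$ crossings in total. No connectivity condition is needed, and the same holds for the minor crossing number. Both the order of the factor and the number of added handles are best possible. The earlier lower bound of Bokal, Chimani and Lea\~nos gives each side a full copy of the surface, and can be zero for graphs of arbitrarily large crossing number.
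\end{abstract}

\section{Introduction}

When an edge cut splits a graph into two parts, a natural way to draw the graph in a surface is to divide the handles between the parts and draw each part in its own share. We determine how far from optimal this can be. Graphs may have loops and multiple edges, and surfaces are closed and connected unless stated otherwise. We write $\eg(\Sigma)=2-\chi(\Sigma)$ for the Euler genus, $\crn_\Sigma(G)$ for the crossing number of $G$ in $\Sigma$, and $\mcr_\Sigma(G)$ for the minor crossing number, the least value of $\crn_\Sigma(H)$ over graphs $H$ with a $G$ minor.

Let $v_i$ be a vertex of $G_i$ of degree $d\ge1$ with no loops, for $i=1,2$. Delete $v_1$ and $v_2$ and join the loose ends of their edges in pairs, one from each graph. The result is a \emph{zip product} of degree $d$ \cite{B}. Every edge cut of size $d$ presents a graph in this way. Let $\Sigma^{+k}$ be $\Sigma$ with $k$ handles added, put
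\[
\spl_\Sigma(G_1,G_2)=\min_{\Sigma=\Sigma_1\#\Sigma_2}\bigl(\crn_{\Sigma_1}(G_1)+\crn_{\Sigma_2}(G_2)\bigr),
\]
and define $\mspl_\Sigma$ likewise from $\mcr$. Logarithms are to base two. Our main result is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that, for every surface $\Sigma$ of Euler genus $g$ and every zip product $G$ of $G_1$ and $G_2$ of degree $d$,
\[
\crn_\Sigma(G)\ge\frac{c}{\log^2(g+2d)}\,\spl_{\Sigma^{+(d-1)}}(G_1,G_2).
\]
\end{theorem}

The closest earlier result is due to Bokal, Chimani and Lea\~nos. A \emph{bundle} of $v_i$ consists of edge-disjoint paths in $G_i-v_i$ that continue the edges at $v_i$ to a common sink. Two bundles are \emph{coherent} if they are edge-disjoint and have different sinks.

\begin{theorem}[\cite{BCL}]\label{th:old}
If $d\le3$, or if $v_1$ and $v_2$ each have two coherent bundles, then $\crn_\Sigma(G)\ge\crn_\Sigma(G_1)+\crn_\Sigma(G_2)$. If $d\le3$, then also $\crn_\Sigma(G)\le\spl_\Sigma(G_1,G_2)$.
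\end{theorem}

In the sphere these two bounds coincide, and for $d\ge4$ one bundle on each side is not enough \cite{BB}. In other surfaces the lower bound uses every handle twice. It is zero whenever $G_1$ and $G_2$ both embed in $\Sigma$, although $\crn_\Sigma(G)$ can then be arbitrarily large. Theorem~\ref{th:main} lowers the total Euler genus from $2g$ to $g+2(d-1)$ and needs no bundles. It does not imply Theorem~\ref{th:old}, which has constant one and remains the better statement in the sphere.

The question is already hard for disjoint unions. DeVos, Mohar and \v S\'amal \cite{DMS} asked whether their crossing number always equals $\spl_\Sigma$, and proved this for the projective plane. See \cite{BGGP} for the Klein bottle and \cite{CMS} for the torus. We know of no earlier lower bound in terms of $\spl_\Sigma$ for general surfaces, even with a factor depending arbitrarily on $g$.

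The lower bound of \cite{BCL} for the minor crossing number also uses the surface twice, and we obtain the corresponding statement for it.

\begin{theorem}\label{th:minor}
Theorem~\ref{th:main} holds with $\mcr$ and $\mspl$ in place of $\crn$ and $\spl$.
\end{theorem}

Neither loss in these theorems can be avoided.

\begin{theorem}\label{th:sharp}
{\rm(i)} For every surface $\Sigma$ of sufficiently large Euler genus $g$ and every $1\le d\le g/4$, there is a zip product of degree $d$ with $\crn_\Sigma(G)=O(g)$ such that
\[
\mcr_{\Sigma_1}(G_1)+\mcr_{\Sigma_2}(G_2)=\Omega(g\log^2g)\quad\text{whenever }\eg(\Sigma_1)+\eg(\Sigma_2)\le 3g/2.
\]
{\rm(ii)} For every $d$, some zip product of degree $d$ has orientable genus at most $d-1$, while $G_1$ and $G_2$ each have orientable genus at least $d-1$.
\end{theorem}

As in \cite{BCL}, we reduce to a green graph and a red graph that are dual to each other. We divide the surface between them by cutting nearly as few edges as possible. If reconnecting these edges is expensive, minimality shows that one of the graphs has many handles that are cheap to give up. These handles are then reused as a routing network. Networks of tubes appear in \cite{SSV,DEW}. A factor $\log^2g$ also governs crossing numbers of dense graphs in surfaces \cite{SSV,HMP}.

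\section{Auxiliary lemmata}

All implied constants are absolute. In this section $g\ge1$ and $\lambda=\log(g+2)$.

For an embedded graph $J$, let $N(J)$ be a regular neighborhood and let $\eg(J)$ be the rank of the mod $2$ intersection form on $N(J)$. This is the total Euler genus of $N(J)$ with its boundary curves capped. It is superadditive over disjoint subsurfaces, and deleting an edge lowers it by at most two. We call $J$ \emph{planar} if $\eg(J)=0$. We call it \emph{one-faced} if it is connected and $N(J)$ has one boundary curve; then $\eg(J)$ is its cyclomatic number.

A \emph{map} $M$ is an embedded graph whose faces are discs; its surface may be disconnected. Its dual $M^*$ has the same edge set. The map $M\setminus A$ is obtained by capping the boundary curves of $N(M-A)$, and $M/B=(M^*\setminus B)^*$. Equivalently, $M\setminus A$ arises by cutting out a neighborhood $N(A^*)$ of the dual edges of $A$ and closing each hole with a new face. Similarly, $M/B$ arises by cutting out $N(B)$ and closing each hole with a new vertex. For disjoint $A$ and $B$ the operations commute. Put
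\[
\pi(M)=\min\{|A|+|B| : A\cap B=\emptyset,\ M\setminus A/B\text{ is planar}\}.
\]
Then $\pi(M^*)=\pi(M)\le|B|+\pi(M/B)$ for every $B$. If $J\subseteq M$ and $\eg(J)=\eg(M)$, then $M/E(J)$ is planar by superadditivity.

A drawing of a map in another surface is \emph{rigid} if every vertex keeps its cyclic order up to reversal. In a \emph{partial drawing}, arcs in the interior of some edges are missing, and the two loose ends of a missing arc form a \emph{gap}. The \emph{distance} between two points is the least number of crossings with the drawing on a curve that joins them and avoids vertices and crossings. The \emph{length} of a gap is the distance between its ends. A \emph{tube} is a cylinder joining two small holes cut in faces. Within one component, it adds a handle. Tubes are attached so as to preserve orientability unless stated otherwise.

We quote three results. In (B) and (C), $k\ge16$.
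\begin{itemize}
\item[(A)] \cite{AGGNT} For $\delta\ge1$, a graph with $m$ edges and Euler genus at most $\gamma$ has a set of $O(m\log(\gamma+2)/\delta)$ edges whose deletion leaves components of diameter at most $\delta$.
\item[(B)] \cite{FHRT} If $Z$ is a nonempty set of at most $k$ vertices of a connected graph $H$, there is $f:V(H)\to Z$, fixing $Z$, with $\sum_{uv\in E(H)}d_H(f(u),f(v))=O(|E(H)|\log k/\log\log k)$.
\item[(C)] \cite{AN} A connected graph of cyclomatic number at most $k$, with lengths $l(e)>0$ and weights $w(e)\ge0$, has a spanning tree $T$ with
\[
\sum_{e=uv}w(e)\,d_T(u,v)=O(\log k\log\log k)\sum_e w(e)l(e).
\]
\end{itemize}
In \cite{AN}, (C) is proved for $w=1/l$, with the number of vertices in place of $k$. To obtain our form, delete leaves repeatedly. Replace each maximal path through vertices of degree two by one edge, with the total length and the least weight of the path. If this edge is not in the tree, only the lightest edge of the path is omitted. Now $O(k)$ edges remain. Replace each by $1+\lfloor kw(e)l(e)/\sum wl\rfloor$ parallel copies, subdivide to make the graph simple, and apply \cite{AN}.

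Our first lemma closes gaps. It combines the sampling argument of \cite{TZ} with routing through random intermediate nodes \cite{V}.

\begin{lemma}\label{lm:close}
Let a partial drawing in a connected surface, possibly with boundary, have $\ell$ gaps of total length $W$, and let $h\ge0$ be an integer. After adding at most $h$ handles, all gaps can be closed with $O\bigl(W+\ell^2\log^2(h+2)/(h+1)\bigr)$ new crossings.
\end{lemma}

\begin{proof}
If $h\ge\ell$, give each gap its own handle. In a system of shortest curves with the fewest mutual crossings, any two curves cross at most once, since otherwise we could exchange arcs. This settles $h<20$. In the remaining case let $p$ be a power of two with $h/20<p\le h/10$.

Let gap $e$ have ends $x_e,y_e$ and length $d_e$. Choose $p$ gaps at random and put a \emph{hub} beside $x_e$ for each chosen $e$. Let $r(z)$ be the distance from $z$ to the nearest hub. Call $e$ \emph{far} if $r(x_e)>2d_e$, and close it by a shortest curve. For every other gap, join both ends to nearest hubs by shortest curves, of total length at most $5d_e$. Minimize the mutual crossings. Two curves then cross at most once, and two curves to hubs do not cross, since their tails could be exchanged.

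If far gaps $e,f$ with $d_f\le d_e$ cross, then $d(x_e,x_f)\le2d_e<r(x_e)$. If the curve from $z$ to a hub crosses a far gap $f$ at $u$, then $r(u)>d_f$, and so $d(z,x_f)\le d(z,u)+d_f<r(z)$. Thus the mutual crossings correspond to distinct pairs $(z,f)$ with $z$ a loose end and $d(z,x_f)<r(z)$. For fixed $z$, the expected number of such $f$ is at most $\ell/p$. Fix hubs giving at most $2\ell^2/p$ mutual crossings.

Divide the curves arriving at the hubs into at most $2p$ groups, each of at most $\tau=\lceil2\ell/p\rceil$ consecutive curves at one hub. Take the de Bruijn graph on the $2p$ binary words of length $q=\log(2p)$. Replace its nodes by spheres and its $4p$ edges by tubes, and lead each group through a further tube to a sphere of its own. This adds at most $6p$ handles.

For each gap still open, choose a random word independently, and lead both ends to it by shifting in its bits. After $i$ steps a given node can be reached from $2^i$ starting nodes, each with probability $2^{-i}$. Hence it is visited at most $(q+1)\tau$ times in expectation. Draw the curves in parallel along tubes and as chords of a disc in each sphere, and remove self-crossings. By independence, the expected number of crossings is $O(pq^2\tau^2)=O(\ell^2q^2/p)$.
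\end{proof}

\begin{lemma}\label{lm:oneface}
Let every vertex of an embedded graph $H$ be within distance $R\ge1$ of a vertex set $X$, and let $0\le j\le\eg(H)$ be an integer. Then $H$ has a subgraph $J$ with one-faced components, $O(R(|X|+j))$ edges and $\eg(J)\in\{j,j+1\}$. If $H$ is connected, $J$ can be taken connected and containing $X$.
\end{lemma}

\begin{proof}
Treating components one at a time, assume that $H$ is connected. Extend a breadth-first forest rooted at $X$ to a spanning tree, which is one-faced.

Given a one-faced spanning subgraph $Q$, regard the other edges as bands attached to the boundary of $N(Q)$. If one band is twisted, or two untwisted bands interlace, adding them keeps $Q$ one-faced and raises $\eg(Q)$ by one or two. Otherwise all bands fit into a disc glued to the boundary, and $\eg(Q)=\eg(H)$. So we can continue until $\eg(Q)\in\{j,j+1\}$.

Now repeatedly delete leaves not in $X$. What remains consists of at most $|X|+j$ edges outside the forest and the forest paths from their ends to $X$.
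\end{proof}

The proof also shows that a connected embedded graph has a one-faced spanning subgraph of the same Euler genus. The next lemma adapts the planarization method of \cite{DV}.

\begin{lemma}\label{lm:local}
Let $H$ be an embedded graph with $m$ edges and $\eg(H)\le r$, and let $L\ge1$ be an integer. One can delete at most $2m/L$ edges and choose a set $X$ of at most $2r$ vertices so that, in the remaining graph, every vertex of a nonplanar component is within distance $2L$ of $X$.
\end{lemma}

\begin{proof}
Assume that $H$ is a connected map, and take a breadth-first tree. Order the other edges by the level of their deeper end. Select an edge if its fundamental cycle is independent, in mod $2$ homology, of those of the earlier edges. At most $r$ edges are selected; let $X$ be the set of their ends.

Delete the edges between levels $i-1$ and $i$ for all $i$ in one residue class modulo $L$. This splits $H$ into slabs of at most $L$ levels. In the remaining graph, delete the edges between distances $\rho-1$ and $\rho$ from $X$, for one $\rho\in[L,2L-1]$. Each step can be done with at most $m/L$ edges.

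Let $C$ be a component whose vertices were at distance at least $\rho$ from $X$. It lies in one slab. Each of its cycles is homologous to a sum of fundamental cycles of selected edges lying no deeper than this slab. Those cycles meet the slab only in tree paths of length less than $L$ starting in $X$, so they avoid $C$. Thus the intersection form vanishes on $C$.
\end{proof}

We now divide the surface between a map and its dual, leaving short gaps.

\begin{lemma}\label{lm:split}
Let $M$ be a map with $m$ edges in a connected surface $\Sigma$ of Euler genus $g$, and let $\ell=\pi(M)$. There are disjoint edge sets $A,B$ with $|A|+|B|\le5\ell/4$ and a decomposition $\Sigma=\Sigma_1\#\Sigma_2$ with the following properties. The surfaces $\Sigma_1$ and $\Sigma_2$ arise from those of $M\setminus A$ and $M^*\setminus B$ by attaching tubes. If the deleted edges are drawn as pairs of short stubs in their original corners, the gaps have total length $O(m\lambda^2)$.
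\end{lemma}

\begin{proof}
\emph{Pieces.} Start with $A,B$ attaining $\pi(M)$, and call the components of $M\setminus A/B$ \emph{pieces}. Let $s=\lceil Cm/\ell\rceil$ for a large constant $C$. Apply (A) with $\delta=s$ to each piece and add the deleted edges to $A$. Then apply it to the dual of each new piece and add the deleted edges to $B$. This adds $O(m/s)\le\ell/4$ edges. The second step does not increase diameters, because each new piece arises from an old one by collapsing discs of the sphere to vertices. Now every piece and its dual have diameter at most $s$.

Let $n$ be the number of pieces, and let $S_1,S_2$ be the surfaces of $M\setminus A$ and $M/B$. Deletion and contraction modify disjoint parts of $\Sigma$, so
\begin{equation}\label{eq:chi}
\chi(S_1)+\chi(S_2)=\chi(\Sigma)+2n.
\end{equation}
Form a graph on the pieces. An edge of $A$ joins the pieces containing its ends in $M/B$, and an edge of $B$ joins the pieces containing its ends in $(M\setminus A)^*$. Call the components of the spanning subgraphs formed by $A$ and by $B$ the \emph{$A$-clusters} and \emph{$B$-clusters}. They correspond to the components of $S_2$ and of $S_1$, respectively.

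For each piece $P$, choose a point $x_P\in S_1$ in a face of $P$. Two facts hold in $S_1$:
\begin{itemize}
\item[(a)] each loose end of an edge of $A$ is within distance $s$ of $x_P$, where $P$ is its piece;
\item[(b)] if an edge of $B$ joins $P$ and $P'$, then $d(x_P,x_{P'})\le2s+1\le3s$.
\end{itemize}
To \emph{link} two pieces of an $A$-cluster is to attach a tube to $S_1$ beside their two points, making their distance zero. The dual facts hold in $S_2$, where we link pieces of $B$-clusters.

\emph{Choosing the links.} Let $\mathcal B$ be the bipartite graph whose nodes are the clusters and in which each piece is an edge joining its two clusters. It records how the components of $\Sigma-N(A^*)$ and $\Sigma-N(B)$ overlap, so it is connected. If it has $\nu$ nodes, the left side of \eqref{eq:chi} is at most $2\nu$. Hence its cyclomatic number $\beta=n-\nu+1$ is at most $g/2$.

Let the \emph{core} be what remains of $\mathcal B$ after repeatedly deleting nodes of degree at most one. Its edges are the \emph{terminal} pieces. In a cluster outside the core, link one piece to all the others. If $\beta=0$, this makes $2n-\nu=n-1$ links, and no more are needed.

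Suppose $\beta\ge1$. Let a core cluster $Y$ contain $k_Y\ge2$ terminals, so that $\sum(k_Y-2)=2\beta-2$. Apply (B) to $Y$ and its terminals to obtain $f_Y$, and link each nonterminal $P\in Y$ to $f_Y(P)$.

Define a graph $\Lambda$ on the terminals. For each core cluster $Y$ and each pair $t,t'$ of its terminals, include an edge of length $d_Y(t,t')$. Its weight is the number of edges of $Y$ whose ends $f_Y$ maps to $t$ and $t'$. The graph $\Lambda$ is connected, with cyclomatic number $\beta+\sum\binom{k_Y-1}{2}=O(g^2)$. Take the tree $T$ from (C), and for each edge of $T$ link its ends in the cluster that it came from. Using the same $k=O(g^2)$ in (B) and (C), we get
\begin{equation}\label{eq:stretch}
\sum_Y\ \sum_{PP'\in E(Y)}d_T(f_Y(P),f_Y(P'))=O(\ell\lambda^2).
\end{equation}
If there are $z$ terminals, then $\sum(k_Y-1)=z-1+\beta$. So the number of links is again
\[
(2n-\nu)-(z-1+\beta)+(z-1)=n-1.
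\]

\emph{The resulting surfaces.} Call them $\Sigma_1$ and $\Sigma_2$. In $\Sigma_1$, an edge of $T$ from an $A$-cluster is traversed at no cost through its tube. An edge from a $B$-cluster is traversed at cost at most $3s$ times its length, by (b). By (a), the gap of an edge $PP'$ of an $A$-cluster $Y$ therefore has length at most $2s+3s\,d_T(f_Y(P),f_Y(P'))$, with no second term outside the core. The same holds in $\Sigma_2$. By \eqref{eq:stretch}, the total length is $O(s\ell\lambda^2)=O(m\lambda^2)$.

All gaps have finite length, so $\Sigma_1$ and $\Sigma_2$ are connected. With $n-1$ tubes, \eqref{eq:chi} gives $\eg(\Sigma_1)+\eg(\Sigma_2)=g$. This proves $\Sigma=\Sigma_1\#\Sigma_2$ unless $\Sigma$ is nonorientable while $S_1$ and $S_2$ are orientable. In that case $\beta>0$, since along a tree $\mathcal B$ the orientations could be matched piece by piece to orient $\Sigma$. Then the number of tubes is $n-1>\nu-2$, so some tube is nonseparating. We attach that tube with a twist.
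\end{proof}

The next two lemmata show that a map with large $\pi$ has handles that its dual can give up cheaply.

\begin{lemma}\label{lm:three}
Let $M$ be a map with at most $m$ edges and $\eg(M)\le g$. Let $s$ be an integer with $1\le s\le\sqrt m$, and put $h=\lceil m/s^2\rceil$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\pi(M)=O(m/s)$.
\item[(ii)] $M$ has $h$ vertex-disjoint nonplanar one-faced subgraphs, each with $O(s\lambda)$ edges.
\item[(iii)] For some integer $1\le\kappa\le2\lambda$, $M$ has a subgraph $J$ with one-faced components, with $\eg(J)\in\{\kappa h,\kappa h+1\}$ and with $O(\kappa hs\log^2(2\kappa))$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:oneface}, a nonplanar connected subgraph of diameter at most $s\lambda$ contains a nonplanar one-faced subgraph with at most $Cs\lambda$ edges, for a constant $C$. Take a maximal vertex-disjoint family of nonplanar one-faced subgraphs of at most this size, and let $Z$ be its union. Unless (ii) holds, it has fewer than $h$ members.

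Delete the edges between distances $\rho-1$ and $\rho$ from $Z$, choosing $1\le\rho\le s$ so that there are at most $m/s$ of them. Apply (A) with $\delta=s\lambda$ to the part not containing $Z$, deleting $O(m/s)$ more edges. By maximality, that part becomes planar. Every vertex of the other part is within distance $2s$ of a set of $O(h\lambda)$ vertices of $Z$. Choose $I\ge1$ with $\lambda\le2^I<2\lambda$. If the remaining Euler genus is at least $2^Ih$, Lemma~\ref{lm:oneface} gives (iii) with $\kappa=2^I$.

Otherwise proceed for $i=I-1,\dots,0$. At step $i$ the Euler genus is less than $2^{i+1}h$. Apply Lemma~\ref{lm:local} with $L=s(i+1)^2$. If the Euler genus is still at least $2^ih$, Lemma~\ref{lm:oneface}, applied to the nonplanar components, gives (iii) with $\kappa=2^i$.

If this never happens, these steps delete at most $\sum_i2m/(s(i+1)^2)=O(m/s)$ edges. At the end the Euler genus is less than $h$, and the nonplanar components lie within distance $2s$ of at most $4h$ vertices. Lemma~\ref{lm:oneface} gives a subgraph with $O(hs)=O(m/s)$ edges that carries all the remaining genus. Contracting it proves (i).
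\end{proof}

\begin{lemma}\label{lm:drop}
Let $H$ be a crossing-free partial drawing in a connected surface $S$ with $\eg(S)\le g$, having $\ell$ gaps of total length $W$. Let $J$ be embedded in $S$, avoiding the vertices and loose ends of $H$, with each edge crossing $H$ once. Suppose that $J$ is the union of the subgraphs in Lemma~\ref{lm:three}(ii), or is as in (iii), for some positive integers $s,h$.

Then $H$ can be redrawn rigidly, with the same gaps, in a connected surface of Euler genus $\eg(S)-\Omega(h)$ that is orientable if $S$ is. The new drawing has $O(hs^2\lambda^2)$ crossings, and its gaps have total length $W+O(\ell s\lambda^2)$.
\end{lemma}

\begin{proof}
A \emph{surgery} changes the surface and the drawing inside a \emph{region}, a thin neighborhood of a connected part of $J$, and leaves no new gaps. Its \emph{gain} is the decrease in Euler genus, and its \emph{cost} is the number of new crossings. Its \emph{width} is the largest distance afterwards between two boundary points of the region. We shall find surgeries in disjoint regions, each of positive gain and width $O(s\lambda^2)$, with total gain $\Omega(h)$ and total cost $O(hs^2\lambda^2)$.

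\emph{Step 1: such surgeries suffice.} Suppose there are $z$ regions. Choose $\lfloor z/10\rfloor$ of them at random, and join one boundary point of each by a tree of tubes. This uses at most a fifth of the gain.

For a given gap, follow its old shortest curve. On entering a region, jump to the last exit from that region, at a price of one width. This route meets a fixed sequence of distinct regions. If any of them were chosen, go through the tubes from the first chosen one to the last. The expected number of regions preceding the first chosen one is at most ten, and likewise after the last. So the length of the gap grows by $O(s\lambda^2)$ in expectation.

\emph{Step 2: a simple surgery.} Let $K$ be one-faced, with $\eg(K)=\gamma\ge1$, and let it cross $H$ in $w$ points. Replace $N(K)$ by a disc. This creates $w$ gaps of length zero, which we close inside the disc by Lemma~\ref{lm:close} with $\lfloor\gamma/8\rfloor$ handles. Use $\lfloor\gamma/8\rfloor$ more tubes to join $\lfloor\gamma/8\rfloor+1$ evenly spaced points along the boundary. The gain is at least $\gamma/2$, the cost is $O(w^2\log^2(\gamma+2)/\gamma)$, and the width is $O(1+w/\gamma)$. Applying this to each of the $h$ subgraphs settles case (ii).

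\emph{Step 3: decomposing $J$ in case (iii).} Put $\mu=\log(2\kappa)$ and $\sigma=\lceil s\mu^2\rceil$. Discard tree components and repeatedly delete leaves. Split vertices of degree greater than three by new edges that cross nothing, and suppress vertices of degree two. Since the cyclomatic number is $\eg(J)$, this leaves $O(\kappa h)$ edges. Subdividing, we obtain a simple graph $D$ of maximum degree at most three, each edge of which crosses $H$ at most $\sigma$ times. It has $N=\Theta(\kappa h)=O(g)$ vertices, and $\eg(D)\ge c_0N$ for an absolute $c_0>0$.

Let $\phi=c_1/\mu$, where $c_1$ is a small constant, and let $\kappa_0$ be a large constant chosen after $c_1$. Call a component with $n$ vertices \emph{large} if $\kappa>\kappa_0$ and $\log n>\lambda/\kappa^{2/3}$. While a large component has a set $Y$ of at most $n^{0.9}$ vertices with fewer than $\phi|Y|$ edges leaving it, delete these edges and charge $\phi$ to each vertex of $Y$. Each charge multiplies the logarithm of the size of the vertex's component by at most $0.9$. Hence a vertex is charged $O(\mu)$ times, and for small $c_1$ at most $c_0N/8$ edges are deleted.

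The remaining Euler genus is at least $3c_0N/4$. Keep only the components of Euler genus at least $c_0n/2$, where $n$ is their number of vertices. They have total Euler genus at least $c_0N/4$, and therefore $\Omega(N)$ vertices. It suffices to find in each of them a surgery with
\begin{equation}\label{eq:goal}
\text{gain }\Omega(n/\kappa),\qquad\text{cost }O(ns^2\lambda^2/\kappa),\qquad\text{width }O(s\lambda^2).
\end{equation}
We shall use that every fixed power of $\mu$ is $O(\kappa^{1/3})$, and that $\kappa\le2\lambda$.

If the component is not large, then $\log(n+2)=O(\lambda/\kappa^{2/3})$. Apply Step 2 to a one-faced spanning subgraph of full genus. The gain is $\Omega(n)$, the cost is $O(n\sigma^2\lambda^2/\kappa^{4/3})$, and the width is $O(\sigma)$. This gives \eqref{eq:goal}.

\emph{Step 4: preparing a large component $D_0$.} Here $\kappa\le8\log^3n$, so $n$ is as large as we wish. Every set $Y$ of at most $n^{0.9}$ vertices has at least $\phi|Y|$ leaving edges. Hence balls of some radius $\rho=O(\mu/\phi)=O(\mu^2)$ have at least $\kappa$ vertices. A maximal set $X$ of vertices at mutual distances greater than $2\rho$ has at most $n/\kappa$ elements. Lemma~\ref{lm:oneface} gives a one-faced $K\supseteq X$ with $\eg(K)=\Theta(n/\kappa)$. Put $p=\lfloor\eg(K)/24\rfloor=\Theta(n/\kappa)$. Then $K$ has $q=O(\rho p)$ edges.

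We prune the rest of $D_0$ in the usual way (compare \cite{SW}). Start with $U=V(D_0)\setminus V(K)$. While some $Y\subseteq U$ with $|Y|\le n^{0.9}$ has fewer than $\phi|Y|/3$ edges to $U\setminus Y$, remove $Y$ from $U$. Each removal lowers the number of edges leaving $U$ by at least $\phi|Y|/3$. So $O(q/\phi)=O(n\mu^3/\kappa)$ vertices are removed, and $|U|\ge n/2$ if $\kappa_0$ is large.

Let $Q$ be the symmetric transition matrix of the walk on $U$ that follows each edge of $D_0[U]$ with probability $1/6$ and otherwise stays put. We claim that, for some $t=O(\phi^{-2}\log n)=O(\mu^2\lambda)$,
\begin{equation}\label{eq:heat}
\sum_{x\in U}Q^t(u,x)^2\le4n^{-0.9}\qquad\text{for all }u\in U.
\end{equation}
This is the standard Nash argument. Let $f$ be a probability vector with $\|f\|_2^2\ge4n^{-0.9}$, and put $f_0=\max(f-n^{-0.9},0)$. Then $f_0$ is supported on at most $n^{0.9}$ vertices and $\|f_0\|_2^2\ge\|f\|_2^2/2$. Expansion of its level sets and the Cauchy--Schwarz inequality give
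\[
\frac\phi3\|f_0\|_2^2\le\sum_{uv}|f_0(u)^2-f_0(v)^2|\le\sqrt6\,\|f_0\|_2\Bigl(\sum_{uv}(f(u)-f(v))^2\Bigr)^{1/2}.
\]
The eigenvalues of $Q$ lie in $[0,1]$, so $\|Qf\|_2^2\le\langle f,Qf\rangle\le(1-\Omega(\phi^2))\|f\|_2^2$. This proves \eqref{eq:heat}.

\emph{Step 5: surgery in $N(D_0)$.} Replace a thin neighborhood of $K$ by a disc $\Delta$. The at most $\sigma$ new gaps coming from one edge of $K$ form a \emph{cable}, which has two ends on $\partial\Delta$. Divide $\partial\Delta$ into $p$ arcs, each containing $O(\rho)$ cable ends. For each arc $a$, attach a tube from a point of $\Delta$ beside $a$ to a small disc around a vertex $u_a$. Attach $p$ more tubes, the $j$th joining the discs of vertices $x_j$ and $y_j$. All these vertices are chosen independently and uniformly from $U$.

For a cable with ends in distinct arcs $a,b$, put
\[
w_j=|U|^2Q^t(u_a,x_j)\,Q^t(u_b,y_j)/p.
\]
Given $u_a$ and $u_b$, the $w_j$ are independent. Their sum has mean one and, by \eqref{eq:heat}, variance at most $16n^{0.2}/p$. Call the cable \emph{bad} if $\sum w_j<1/2$. By Chebyshev's inequality, the expected number of bad cables is $O(\rho n^{0.2})$. Bad cables, and cables with both ends in one arc, are closed by chords of $\Delta$.

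For each other cable, independently choose $j$ with probability $w_j/\sum_iw_i\le2w_j$. Choose $t$-step walks from $u_a$ and from $u_b$, conditioned to end at $x_j$ and $y_j$, and shorten them to paths. Lead the cable through the tube of $a$, the first path, the $j$th tube, the second path backwards, and the tube of $b$. Curves run in parallel along edges and tubes, and as chords in $\Delta$ and in the vertex discs.

A routed cable has $O(\sigma^2t)$ crossings with $H$ and with itself. Two cables have $O(\sigma^2)$ crossings at each vertex common to their routes, and there are $O(t)$ such vertices. Only $O(q\rho)$ pairs of cables have ends in a common arc. For two cables ending in four distinct arcs, with weights $w_j$ and $w'_j$, we bound the expected number of common vertices as follows.
\begin{itemize}
\item Since $\mathbb E[w_jw'_j]=1/p^2$, they choose the same tube with probability at most $4/p$. This case contributes $O(t/p)$.
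\item For $j\ne j'$, the function $p^2w_jw'_{j'}$ is exactly the density that turns the four conditioned walks into independent stationary walks. Two such walks have at most $(t+1)^2/|U|$ common vertices in expectation. Summing over $j\neq j'$ contributes $O(t^2/n)$.
\end{itemize}
Inside $\Delta$, a chord with both ends at one arc crosses $O(\sigma\rho)$ others. So $b_0$ bad cables leave $O(\sigma^2(q\rho+b_0^2))$ crossings in $\Delta$. By Markov's inequality, some outcome has $b_0^2=O(\rho^2n^{0.4})=O(\rho^2p)$ and total cost
\[
O\bigl(\sigma^2(q\rho t+q^2t/p+q^2t^2/n)\bigr)
=O\bigl(ps^2\mu^8(\mu^2\lambda+\mu^4\lambda^2/\kappa)\bigr)=O(ps^2\lambda^2).
\]

It remains to control the width. Curves pass through vertex discs at most $\sigma q(2t+2)$ times in total. Call a vertex \emph{busy} if more than a fraction $1/p$ of this bound pass through it. At most $p$ vertices are busy, and every other vertex has $O(\sigma\rho t)$ passes. Mark a point in each of the at most three corners around each busy vertex, and a point on each arc of $\partial\Delta$. Join the marked points by fewer than $4p$ tubes.

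From a boundary point of the region, travel beside the edges of $D_0$ towards $X$, stopping at the first busy vertex or at $\partial\Delta$. This takes $O(\rho)$ edges. In the latter case, continue along the current arc. We reach a marked point after $O(\rho\cdot\sigma\rho t)=O(s\mu^8\lambda)=O(s\lambda^2)$ crossings.

At most $6p$ tubes were attached, so the gain is at least $\eg(K)-12p\ge\eg(K)/2$. This proves \eqref{eq:goal}.
\end{proof}

Our last lemma is needed only for Theorem~\ref{th:sharp}.

\begin{lemma}\label{lm:count}
Let $L\ge1$ be an integer. Up to isomorphism, at most $n^{0.4n}e^{O(nL)}$ connected cubic graphs on $n$ vertices can be drawn with at most $nL^2$ crossings in a surface of Euler genus at most $0.4n$.
\end{lemma}

\begin{proof}
Let $H$ be such a graph, and turn its crossings into vertices. The resulting graph $P$ has maximum degree at most four and $O(nL^2)$ edges. By Lemmata~\ref{lm:local} and~\ref{lm:oneface}, after deleting $O(nL)$ edges the genus is carried by a subgraph with $O(nL)$ vertices. Delete all edges at these vertices, leaving a planar graph.

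As in \cite{Ba}, layer the vertices of this plane graph by their distance from the outer face in the vertex--face incidence graph. Delete the edges between consecutive layers for one residue class modulo $L$, chosen so that $O(nL)$ edges are deleted. Each remaining component has a dual of radius $O(L)$. The complement of a breadth-first tree of this dual is a spanning tree whose fundamental cuts have $O(L)$ edges. Extend these trees to a spanning tree $T$ of $P$.

Give weight one to each end of a deleted edge and weight $L$ to each vertex of $H$. The total is $O(nL)$. Since $T$ has bounded degree, it can be divided greedily into $O(n)$ subtrees of weight $O(L)$. In each subtree, split off as singletons the branch vertices of the tree spanned by the edges of $T$ that leave it. We obtain $O(n)$ connected parts, each left by at most four edges of $T$. Each part contains $O(1)$ vertices of $H$. It is left by $O(L)$ edges of $P$, since a leaving edge is either a deleted edge or belongs to one of at most four fundamental cuts.

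Contracting the parts and simplifying gives a connected graph $\Lambda$ with $O(n)$ vertices and Euler genus $\gamma\le0.4n$, hence with $O(n)$ edges. There are at most $n^{0.4n}e^{O(n)}$ such graphs. Indeed, by the proof of Lemma~\ref{lm:oneface}, $\Lambda$ is specified by a plane tree with $2\gamma$ stubs, a pairing of the stubs with twists, and noncrossing chords of a disc. There are at most $(2\gamma)^\gamma$ pairings, and $e^{O(n)}$ choices for the rest.

Number the vertices of $H$ part by part and orient its edges. Record the number of vertices in each part and their outdegrees. Trace the edges of $H$ in order of their tails. Whenever the tracing is in a part $v$, append the next move to a list kept for $v$: either a neighboring part or a final vertex in $v$. This list has length $O(L)$, with $\deg_\Lambda v+O(1)$ choices per entry. There are thus $\prod_ve^{O(L(\deg_\Lambda v+1))}=e^{O(nL)}$ possible systems of lists. Together with $\Lambda$ and the recorded numbers, they determine $H$.
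\end{proof}

\section{Additivity theorems and consequences}

We first treat a green map and its red dual, then two arbitrary drawings in one surface, and finally zip products.

\begin{theorem}\label{th:dual}
Let $M$ be a map with $m$ edges in a connected surface $\Sigma$ of Euler genus $g$. There are a decomposition $\Sigma=\Sigma_1\#\Sigma_2$ and rigid drawings of $M$ in $\Sigma_1$ and of $M^*$ in $\Sigma_2$ with $O(m\log^2(g+2))$ crossings in total.
\end{theorem}

\begin{proof}
We may assume $g\ge1$. Put $\ell=\pi(M)$, so $1\le\ell\le m$, and apply Lemma~\ref{lm:split}. By duality we may assume $|B|\le5\ell/8$. Then
\[
\pi(M/B)\ge\pi(M)-|B|\ge3\ell/8.
\]
Let $s=\lceil Cm/\ell\rceil$, with $C$ so large that the bound in Lemma~\ref{lm:three}(i) is at most $\ell/3$. If $s^2>m$, then $\ell^2=O(m)$, and Lemma~\ref{lm:close} closes all gaps with no handles and $O(m\lambda^2)$ crossings.

Otherwise put $h=\lceil m/s^2\rceil=\Theta(\ell^2/m)$. The map $M/B$ satisfies (ii) or (iii) of Lemma~\ref{lm:three}. Since it is dual to $M^*\setminus B$, the resulting subgraph lies in $\Sigma_2$, with each edge crossing the red drawing once. Apply Lemma~\ref{lm:drop}. The Euler genus of $\Sigma_2$ drops by an integer $h'\ge1$ with $h'=\Omega(h)$. The number of crossings is $O(hs^2\lambda^2)=O(m\lambda^2)$, and the total length of the gaps grows by $O(\ell s\lambda^2)=O(m\lambda^2)$.

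Now apply Lemma~\ref{lm:close} to each of the two drawings, with $\lfloor(h'-1)/4\rfloor$ handles. This closes all gaps with $O(m\lambda^2+\ell^2\lambda^2/h)=O(m\lambda^2)$ crossings. The two surfaces have total Euler genus less than $g$, and both are orientable if $\Sigma$ is. Adding handles or crosscaps to one of them makes their connected sum $\Sigma$.
\end{proof}

\begin{theorem}\label{th:two}
Let disjoint graphs $G_1$ and $G_2$ be drawn in a surface $\Sigma$ of Euler genus $g$, with $x_i$ crossings within $G_i$ and $m$ crossings between $G_1$ and $G_2$. Then
\[
\spl_\Sigma(G_1,G_2)\le x_1+x_2+O(m\log^2(g+2)).
\]
\end{theorem}

\begin{proof}
Turn the crossings within $G_1$ into vertices, and extend the result to a map $P$ in $\Sigma$ that is in general position with respect to $G_2$. For an edge $e$ of $P$, let $\alpha_e=1$ if $e$ is part of $G_1$ and $\alpha_e=0$ otherwise. Let $\beta_e$ be the number of its crossings with $G_2$, so that $\sum\alpha_e\beta_e=m$.

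For a large integer $N$, replace $e$ by $N\alpha_e+1$ parallel paths of length $N\beta_e+1$. The resulting map $M$ has $N^2m+O(N)$ edges, where this implied constant may depend on the drawing. In $M^*$, the dual edge of $e$ is replaced by $N\beta_e+1$ edge-disjoint paths that touch at their inner vertices without crossing. Take the drawings from Theorem~\ref{th:dual}. By rigidity, these paths can be separated at the vertices where they touch.

For each $e$ with $\alpha_e=1$, choose one of its paths in $M$ at random. To each of the $\beta_e$ arcs of $G_2$ crossing an edge $e$, assign its own block of $N$ consecutive paths in $M^*$, in the natural order, and choose one at random. All choices are independent. Remove self-crossings of the chosen paths. A crossing of two different paths survives with probability at most $1/N^2$.

The chosen green paths draw $G_1$ in $\Sigma_1$, with at most $x_1$ further crossings at vertices of $P$. At each vertex of $M^*$ that is a face of $P$, insert the part of the drawing of $G_2$ inside that face, mirrored if necessary. By rigidity it matches the chosen red paths. This draws $G_2$ in $\Sigma_2$ with $x_2$ further crossings. Hence
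\[
\spl_\Sigma(G_1,G_2)\le x_1+x_2+O\bigl(|E(M)|N^{-2}\log^2(g+2)\bigr).
\]
Let $N$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take an optimal drawing of $G$ in $\Sigma$. On each of the $d$ edges of the cut, remove a small disc containing no crossing. Glue in a sphere with $d$ holes, so as to obtain $\Sigma^{+(d-1)}$. Each hole is met by one green end, belonging to $G_1$, and one red end, belonging to $G_2$. Since $K_{2,d}$ is planar, inside the new sphere we can join the green ends to a vertex $v_1$ and the red ends to a vertex $v_2$ without crossings. This draws the disjoint union of $G_1$ and $G_2$ in a surface of Euler genus $g+2d-2$ with $\crn_\Sigma(G)$ crossings. Apply Theorem~\ref{th:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minor}]
Choose $G'$ with a $G$ minor and $\crn_\Sigma(G')=\mcr_\Sigma(G)$. After deleting unnecessary vertices and edges, $G'$ arises from $G$ by replacing vertices with trees. The same $d$ edges form a cut of $G'$. They present $G'$ as a zip product of graphs $G_1'$ and $G_2'$ that have $G_1$ and $G_2$ as minors. Apply Theorem~\ref{th:main} to $G'$.
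\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(i) Put $n=2g-4$. There are at least $n^{n/2}e^{-O(n)}$ isomorphism types of connected cubic graphs on $n$ vertices \cite{Bo}. Apply Lemma~\ref{lm:count} with $L=\lfloor c\log n\rfloor$ and $c$ small. Some such graph $H$ has crossing number $\Omega(n\log^2n)$ in every surface of Euler genus at most $0.4n$. The same holds for its minor crossing number, because a cubic minor is a topological minor.

Any rotation system embeds $H$ in an orientable surface of Euler genus at most $n/2+1=g-1$, so $H$ embeds in $\Sigma$. Let $G_1=G_2$ be $H$ with a new vertex joined to one vertex of $H$ by $d$ parallel edges. Their zip product consists of two copies of $H$ joined by $d$ parallel edges. Drawing the second copy alongside the first gives $O(n+d)=O(g)$ crossings. If $\eg(\Sigma_1)+\eg(\Sigma_2)\le3g/2$, then one of the two surfaces has Euler genus at most $3g/4\le0.4n$, and the claim follows.

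(ii) Take $d-1$ copies of $K_5$ sharing one vertex $z$, and delete an edge $zy_j$ from the $j$th copy. This graph is planar. Obtain $G_i$ by adding a vertex $v_i$ adjacent to $z,y_1,\dots,y_{d-1}$. Contracting $v_iz$ restores the copies of $K_5$, so $G_i$ has orientable genus at least $d-1$ by additivity over blocks \cite{BHKY}. A zip product of $G_1$ and $G_2$ becomes planar when $d-1$ edges of the cut are deleted, so its orientable genus is at most $d-1$.
\end{proof}

We finish with two consequences. The first says that, for any cut, $\crn$ and $\spl$ bound each other up to the same shift in genus.

\begin{corollary}
Let $G$ be a zip product of $G_1$ and $G_2$ of degree $d$, and let $\eg(\Sigma)=g$. Then
\[
\crn_{\Sigma^{+(d-1)}}(G)\le\spl_\Sigma(G_1,G_2)
\quad\text{and}\quad
\spl_{\Sigma^{+(d-1)}}(G_1,G_2)=O\bigl(\log^2(g+2d)\,\crn_\Sigma(G)\bigr).
\]
The same holds for $\mcr$ and $\mspl$.
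\end{corollary}

\begin{proof}
For the first inequality, take optimal drawings in $\Sigma_1$ and $\Sigma_2$, of realizing graphs in the minor case. Join the two surfaces by $d$ tubes, one for each edge of the cut. The second inequality is Theorem~\ref{th:main} or Theorem~\ref{th:minor}.
\end{proof}

The second determines the order of the error in the formula proposed in \cite{DMS}.

\begin{corollary}
For a surface $\Sigma$ of Euler genus $g$, let $C_\Sigma$ be the least constant such that $\spl_\Sigma(G_1,G_2)\le C_\Sigma\crn_\Sigma(G_1\sqcup G_2)$ for all graphs $G_1,G_2$. Then $C_\Sigma=\Theta(\log^2(g+2))$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{th:two}. For large $g$, the lower bound is given by two copies of the graph $H$ from the proof of Theorem~\ref{th:sharp}. For the remaining $g$, use $C_\Sigma\ge1$.
\end{proof}

\end{document}
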